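\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\V}{\mathbb V}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bP}{\mathbf P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dv}{\operatorname{div}}

\title[A conservative interface on a wall without convexity]{Fluctuations of a conservative interface on a wall without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zambotti proved that an area-preserving $\nabla\phi$ interface above a hard wall converges weakly to the stochastic Cahn--Hilliard equation with reflection when the interaction is convex. We replace convexity by a condition at infinity which allows multiple wells and stretched exponential tails. The convergence holds from arbitrary initial data, including measures. It has a polynomial rate, it is uniform in space at positive times, and it extends to the reflection measures. We also show that no moment or growth assumption can replace our condition. The main tool is a heat kernel bound which is uniform in the size of the system.
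\end{abstract}

\keywords{Interface model; hard wall; non-convex potential; stochastic partial differential equations; ultracontractivity}

\maketitle

\section{Introduction}

We study the area-preserving interface above a hard wall introduced in \cite{Z08}. Let $\Gamma_N=\{1,\dots,N\}$. Define $\nabla:\R^N\to\R^{N-1}$ by $\nabla\phi(x)=\phi(x+1)-\phi(x)$, and let $\nabla^*$ be its transpose. Given a standard Brownian motion $w$ in $\R^{N-1}$, the heights $(\phi_t(x))_{x\in\Gamma_N}$ solve
\begin{equation}\label{sde}
\begin{gathered}
d\phi_t=-\nabla^*\nabla\{\nabla^*V'(\nabla\phi_t)\,dt-dl_t\}+\sqrt2\,\nabla^*dw_t,\\
\phi_t(x)\ge0,\qquad \int_0^\infty\phi_t(x)\,dl_t(x)=0.
\end{gathered}
\end{equation}
Each $l(x)$ is continuous, non-decreasing and starts at $0$; its sign in \eqref{sde} is the one that pushes $\phi(x)$ upwards. The sum $\sum_x\phi_t(x)$ is constant in time. Except in Theorem \ref{neg} and its proof, we assume:
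\begin{itemize}
\item[(V1)] $V\in C^2(\R)$, $\displaystyle\lim_{|r|\to\infty}V(r)=+\infty$ and $\displaystyle\liminf_{|r|\to\infty}\frac{rV'(r)}{V(r)}>0$;
\item[(V2)] $\rho(dr):=e^{-V(r)}dr$ is a probability measure;
\item[(V3)] $\rho$ has mean zero.
\end{itemize}
We write $q$ for the variance of $\rho$.

A convex $V$ satisfies $rV'(r)\ge V(r)-V(0)$, so all the potentials of \cite{Z08} are included. Condition (V1) puts no restriction on $V$ on compact sets, and none on $V''$. It holds for all confining polynomials, for smooth Lipschitz perturbations of superlinear convex potentials, and for $(1+r^2)^{\alpha/2}$ with any $\alpha>0$.

\subsection{The main results}
Fix $c>0$ and take $\phi_0$ in the simplex
\[
K:=\Big\{\phi\in[0,\infty)^N:\ \sum_x\phi(x)=cN^{3/2}\Big\}.
\]
With $\theta_x=(x-\frac12)/N$, the rescaled interface and reflection measure are
\[
\Phi^N_t(\theta):=N^{-1/2}\phi_{N^4t}(\lfloor N\theta\rfloor+1),\qquad
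\eta^N([0,t]\times\cdot):=N^{-7/2}\sum_x l_{N^4t}(x)\,\delta_{\theta_x},
\]
with $\Phi^N_t$ extended to $\theta=1$ by continuity. We regard $\Phi^N_t$ as an element of the set $\cM_c$ of non-negative measures of mass $c$ on $[0,1]$. The weak topology of this compact set is given by the $H^{-1}$ distance
\[
\|u-u'\|_H^2:=\int_0^1\big((u-u')([0,\theta])\big)^2d\theta=\sum_{k\ge1}\lambda_k^{-1}\langle u-u',e_k\rangle^2,
\]
where $e_k(\theta)=\sqrt2\cos(\pi k\theta)$ and $\lambda_k=\pi^2k^2$. The limit equation is
\begin{equation}\label{spde}
\partial_tu=-\partial_\theta^2\Big(\frac1q\,\partial_\theta^2u+\eta\Big)+\sqrt2\,\partial_\theta\dot W,\qquad u\ge0,\quad\eta\ge0,\quad\int u\,d\eta=0,
\end{equation}
on $[0,1]$ with Neumann boundary conditions, where $\dot W$ is a space-time white noise. The notion of solution, due to Debussche and Zambotti \cite{DZ}, is recalled in Section \ref{slimit}. We realize all the systems on one probability space by setting
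\[
w_{N^4t}(x):=-N^{5/2}\,W([0,t]\times[\theta_x,\theta_{x+1}]).
\]

\begin{theorem}\label{main}
For every $u_0\in\cM_c$, equation \eqref{spde} has a unique solution $(u,\eta)$. There is $\kappa=\kappa(V)>0$ such that for all $0<\varepsilon<T$, $N\ge2$, $\phi_0\in K$ and $u_0\in\cM_c$,
\begin{align}
\E\sup_{0\le t\le T}\|\Phi^N_t-u_t\|_H&\le\|\Phi^N_0-u_0\|_H+CN^{-\kappa},\label{rate1}\\
\E\sup_{\varepsilon\le t\le T}\|\Phi^N_t-u_t\|_\infty&\le C_\varepsilon\big(\|\Phi^N_0-u_0\|_H+N^{-\kappa}\big)^{1/7}.\label{rate2}
\end{align}
Here $C$ depends only on $V,c,T$, and $C_\varepsilon$ also on $\varepsilon$. Moreover, if $\Phi^N_0\to u_0$ weakly as measures, then $\eta^N\to\eta$ in probability, vaguely on $(0,\infty)\times[0,1]$.
\end{theorem}

No assumption is made on the energy or the entropy of the initial state. This is possible because of the next result. Let $\nu=\nu_N$ be the probability measure on $K$ with density proportional to $\exp(-\sum_xV(\nabla\phi(x)))$.

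\begin{theorem}\label{heat}
There are $C$ and $N_0$, depending only on $V$ and $c$, such that
\[
\bbP(\phi_{N^4t}\in\cdot\,)\le e^{C(1+1/t)}\,\nu_N\qquad\text{for all }N\ge N_0,\ \phi_0\in K,\ t>0.
\]
\end{theorem}

Since the limit depends on $V$ only through $q$, one might hope that a moment assumption would suffice in Theorem \ref{main}. This is false.

\begin{theorem}\label{neg}
Let $V\in C^2(\R)$ satisfy {\rm(V2)}, {\rm(V3)}, $\int|r|^{21}d\rho<\infty$ and
\[
\liminf_{R\to\infty}\Big(\max_{[R,2R]}V-\min_{[R,2R]}V\Big)<\infty.
\]
Then there are $t>0$ and initial data in $K$ with $\Phi_0^N\to u_0$ in $L^2(0,1)$ such that $\Phi^N_t$ does not converge in law to $u_t$ in $\cM_c$.
\end{theorem}

This applies to $V=p\log(1+r^2)+\text{const}$ for all $p>11$. It also applies to potentials of arbitrarily fast growth which are constant on a sequence of intervals $[R_j,2R_j]$. Theorems \ref{main} and \ref{neg} leave a gap: we do not settle potentials such as $\log^2(1+r^2)$. The exponents in Theorem \ref{main} have not been optimized.

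\subsection{A non-convex dynamics}
The main theorem of \cite{Z08} assumes that $V$ is convex and that $\Phi_0^N\to u_0$ in $L^2$. It gives convergence in law, on $[\varepsilon,T]$, of finitely many linear functionals of $\Phi^N$. Its proof rests on the stability theory for log-concave measures of Ambrosio, Savar\'e and Zambotti \cite{ASZ}. To our knowledge the rate, the uniform convergence and the convergence of $\eta^N$ are new for this model even when $V$ is convex.

For non-conservative dynamics the limit is a second order equation. Funaki and Olla \cite{FO} treated strictly convex potentials in equilibrium. Stationary lattice paths above a wall are studied in \cite{EL,FL}, and finite difference schemes in \cite{Zh}. The general theorem of Labb\'e, Laslier, Toninelli and Zambotti \cite{LLTZ} concerns stationary processes and requires uniform Lipschitz bounds on the resolvents; its application to $\nabla\phi$ interfaces assumes convexity. Grothaus and Wittmann \cite{GW} allow, in equilibrium, a bounded non-convex potential acting on the heights of a Gaussian interface. Without a wall, see \cite{CY} for non-equilibrium fluctuations of the Ginzburg--Landau model and \cite{MO} for uniform logarithmic Sobolev inequalities with non-convex potentials.

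Under (V1) the dynamics \eqref{sde} is in general neither monotone nor contractive. Our substitute is Proposition \ref{key}, which bounds the entropy of a density by its derivative along a bounded vector field. In the convex case such a bound comes from the argument behind the HWI inequality of Otto and Villani \cite{OV}, with a field given by a transport map. Here we build the field one increment at a time, as in Talagrand's tensorization argument \cite{Ta}. It is not a transport map: it is a dilation, corrected by a controlled random walk. We confine this walk to a strip, so that the wall contributes a term of the right sign.

Theorem \ref{heat} then reduces the problem to equilibrium estimates. These use the Lyons--Zheng decomposition \cite{LZ} and the Stein kernel \cite{St} of $\rho$. The last step is a quantitative form of the uniqueness proof of \cite{DZ}.

Constants $C$ may change from line to line. They never depend on $N$ or on the initial data, and $N$ is taken large when needed.

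\section{A one-dimensional inequality}

In this section constants depend only on $V$. By (V1) there are $\alpha>0$ and $r_0\ge1$ such that
\begin{equation}\label{growth}
rV'(r)\ge\max\{\alpha V(r),3\},\qquad V(r)\ge|r|^\alpha\qquad\text{for }|r|\ge r_0.
\end{equation}
Put $\omega(r)=1+|V(r)|+|rV'(r)|$. Then $\omega\le C(rV'-1)$ for $|r|\ge r_0$. Since $(rV'-1)e^{-V}=-(re^{-V})'$, we get
\begin{equation}\label{tail}
\int_s^\infty\omega\,d\rho\le C(1+s)e^{-V(s)},\qquad s\ge0,
\end{equation}
and likewise on the negative half-line.

\begin{lemma}\label{oned}
There are $\gamma,A,C>0$ with the following property. Let $h\in C^1(\R)$ be positive and bounded, with $\int h\,d\rho=1$ and $g:=h'/h$ bounded. Write $E$ for integration against $h\rho$. For every $\Lambda\ge1/8$ there is a function $\xi$ with $E\xi=0$, $E\xi^2\le A$ and $|\xi|\le\Lambda$, such that
\begin{equation}\label{eoned}
\gamma\,E\log h\le E[(r-b-\xi)g]+C(b^2+\Lambda^{-2})\qquad\text{for all }|b|\le1.
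\end{equation}
\end{lemma}

The function $\xi$ will be explicit, so it depends measurably on any parameters in $h$ and $\Lambda$.

\begin{proof}
Set $\Ent=E\log h$, $a=Eg$ and $J=E[rg]$. Integration by parts gives $a=EV'$ and $J=E[rV'-1]\ge-C$. For $\ell\ge0$ let
\[
\zeta_\ell=(1+|r|\wedge\ell)\sgn(g-a),\qquad S_\ell=E[(1+|r|\wedge\ell)|g-a|].
\]
We take $\xi=\lambda(E\zeta_\ell-\zeta_\ell)$ for suitable $\lambda>0$ and $\ell$. Then
\[
E[(r-b-\xi)g]=J-ab+\lambda S_\ell,\qquad|\xi|\le2\lambda(1+\ell),\qquad E\xi^2\le\lambda^2E(1+|r|\wedge\ell)^2.
\]
Below, $\Lambda_0$ is a constant large enough for the finitely many requirements that we meet.

\smallskip\noindent{\it Step 1: reduction to a bounded regime.}
By \eqref{growth}, $|a|\le E|V'|\le J/4+C$ and $EV\le C(J+C)$. Also
\[
\sup he^{-V}\le E|g|+E|V'|\le S_0+2E|V'|,\qquad \Ent\le\sup he^{-V}+EV.
\]
Hence there are $\gamma_1,C_1>0$ with
\[
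\gamma_1\Ent+|a|\le J/2+S_0/16+C_1.
\]
If $J\ge2C_1$ or $\Lambda\le\Lambda_0$, this proves \eqref{eoned} with $\ell=0$ and $\lambda=1/16$. If $S_0\ge1$ and $\Lambda>\Lambda_0$, it proves \eqref{eoned} with $\ell=0$ and $\lambda$ a large constant. We may therefore assume $J\le2C_1$, $S_0\le1$ and $\Lambda>\Lambda_0$. Then
\begin{equation}\label{bdd}
|a|+\Ent+\sup he^{-V}\le C_2.
\end{equation}

\smallskip\noindent{\it Step 2: comparison with an exponential.}
For $\ell\ge r_0$ let $I=[-\ell,\ell]$, $h_0(r)=h(0)e^{ar}$ and
\begin{align*}
\Delta&=\int_I|h-h_0|\,\omega\,d\rho,& U&=\Delta+\int_{I^c}(rV'-1)h\,d\rho,\\
Z&=\int_Ie^{ar}d\rho,& G_\ell(a)&=\int_I(rV'-1)e^{ar}d\rho.
\end{align*}
We have $h(r)-h_0(r)=\int_0^re^{a(r-s)}(g(s)-a)h(s)\,ds$. Fubini's theorem and \eqref{tail} give the first of the following bounds, and the other two follow from the definitions:
\begin{equation}\label{three}
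\Delta\le Ce^{|a|\ell}S_\ell,\qquad J+2\Delta\ge h(0)G_\ell(a)+U,\qquad|h(0)Z-1|\le U.
\end{equation}
Integrating by parts,
\begin{equation}\label{Gl}
G_\ell(a)=a\int_Ire^{ar}d\rho-\ell\big(e^{a\ell-V(\ell)}+e^{-a\ell-V(-\ell)}\big).
\end{equation}

\smallskip\noindent{\it Step 3: small $a$.}
Suppose $|a|\ell\le1$. By \eqref{Gl}, (V3) and \eqref{growth}, $G_\ell(a)\ge a^2/C-C\ell^{-3}$. The last bound in \eqref{three} gives $1\le e\,h(0)+U$, so $a^2\le e\,h(0)a^2+U$. Thus
\begin{equation}\label{aU}
a^2+U\le C(J+2\Delta+C\ell^{-3}).
\end{equation}
Next, $\Ent=\int\varphi(h)\,d\rho$, where $\varphi(h)=h\log h-h+1$ is bounded both by $(h-1)^2$ and by $|h-1|(1+\log_+h)$. By \eqref{bdd}, $1+\log_+h\le C\omega$. Distinguishing whether or not $|h-h_0|\le|h_0-1|$, we find
\[
\varphi(h)\le4(h_0-1)^2+C|h-h_0|\,\omega.
\]
We use this on $I$, and $\varphi(h)\le1+Ch\omega$ on $I^c$. Since $|Z-1|\le C(|a|+\ell^{-3})$ and $h(0)\le C$, \eqref{three} gives $(h(0)-1)^2\le C(U+a^2+\ell^{-3})$. Therefore $\Ent\le C(U+a^2+\ell^{-3})$. Together with \eqref{aU} and \eqref{three}, this yields constants $C_3,\lambda_*$ such that
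\begin{equation}\label{local}
\Ent+a^2\le C_3(J+\lambda_*S_\ell)+C_4\ell^{-3}\qquad\text{if }\ell\ge r_0,\ |a|\ell\le1,
\end{equation}
for some $C_4$.

Let $\ell_1=\max\{r_0,2C_4\}$ and assume $|a|\le1/\ell_1$. Choose
\[
\lambda=\lambda_*,\qquad\epsilon^2=\Ent+a^2+(4\lambda_*/\Lambda)^2,\qquad\ell=\max\{\ell_1,1/\epsilon\}.
\]
Then $|a|\ell\le1$ and $C_4\ell^{-3}\le\epsilon^2/2$. So \eqref{local} gives $\Ent+a^2\le2C_3(J+\lambda S_\ell)+C\Lambda^{-2}$, and \eqref{eoned} follows by Young's inequality for $ab$. Moreover $|\xi|\le4\lambda_*\ell\le\Lambda$ if $\Lambda_0\ge4\lambda_*\ell_1$. Finally $h\le2+2(\sqrt h-1)^2\le2+2\varphi(h)$, so
\[
E(|r|\wedge\ell)^2\le2q+2\ell^2\,\Ent\le C.
\]

\smallskip\noindent{\it Step 4: $1/\ell_1\le|a|\le C_2$.}
The function $G_\ell(a)$ is continuous in $a$ and increasing in $\ell\ge r_0$. We claim that its limit as $\ell\to\infty$ is positive when $a\ne0$. If $\int e^{ar}d\rho=\infty$, the limit is $+\infty$ by \eqref{growth}. Otherwise the boundary term in \eqref{Gl} tends to $0$ along a sequence, and the limit is $\int ar(e^{ar}-1)\,d\rho>0$.

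By compactness there is a constant $\ell_2$ with $G_{\ell_2}(a)\ge1/C$ on our range of $a$. With $\ell=\ell_2$ and $\lambda$ a large constant, \eqref{three} gives
\[
J+\lambda S_\ell\ge(h(0)Z+U)/C\ge1/C.
\]
By \eqref{bdd} the right side is at least a constant multiple of $\Ent+a^2$, and \eqref{eoned} follows as before.
\end{proof}

\section{The microscopic dynamics}

Let $\V=\{v\in\R^N:\sum_xv(x)=0\}$, and let $\V^c$ be the affine hull of $K$. The increments $r_x=\nabla\phi(x)$, $1\le x<N$, are coordinates on $\V^c$, and we write $\partial_x=\partial/\partial r_x$. Let $\bP$ be the measure on $\V^c$ under which the $r_x$ are independent with law $\rho$. Then $\nu=\bP(\,\cdot\,|K)$.

We give $\V$ the Euclidean norm
\[
|v|_N^2:=N^{-4}\sum_{x<N}\Big(\sum_{y\le x}v(y)\Big)^2=N^{-4}\,v\cdot(\nabla^*\nabla)^{-1}v.
\]
The corresponding gradient $D$ satisfies $\langle DF,v\rangle_N=\sum_x\nabla v(x)\,\partial_xF$. Note that $|v|_N\le N^{-1/2}\max|v|$ and that $K$ has diameter at most $c$. The $H$-distance between the rescalings of $\phi,\phi'\in K$ is at most $|\phi-\phi'|_N$, because the primitive of a step function is piecewise linear.

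In this geometry $X_t:=\phi_{N^4t}$ is a diffusion with covariance $2\,\mathrm{Id}$ and drift $-D\sum_xV(r_x)$, normally reflected in $K$. We use the following standard facts about such a diffusion in a compact convex polytope; see \cite{Tan}, \cite{BH} and \cite[Chapter 5]{FOT}.
\begin{itemize}
\item There is a unique strong solution, and it depends continuously on its starting point.
\item Its semigroup $P_t$ is symmetric in $L^2(\nu)$, with Dirichlet form $\cE(F)=\int|DF|_N^2\,d\nu$ on the Sobolev space $H^1(K)$.
\item The reflection term is the integral of the inward normal against the boundary local time. The latter is a positive continuous additive functional, so it is unchanged by time reversal.
\end{itemize}

Put $m_t=\eta^N([0,t]\times[0,1])$. For $B\in C^1(K;\V)$ define
\begin{gather*}
\dv B:=\sum_x(\partial_x-V'(r_x))\nabla B(x),\\
A^B_t:=\int_0^t\dv B(X_s)\,ds+N^{-4}\int_0^{N^4t}B(\phi_s)\cdot dl_s.
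\end{gather*}
The last term is at most $\int_0^tN^{-1/2}\max|B(X_s)|\,dm_s$ in absolute value. We need the following form of the Lyons--Zheng decomposition.

\begin{lemma}\label{LZ}
Let $X_0$ have law $\nu$. There are continuous martingales $\mathsf M$ and $\hat{\mathsf M}$, for the forward and backward filtrations on $[0,T]$, which start at $0$, have total bracket $2\int_0^T|B(X_s)|^2_N\,ds$, and satisfy
\begin{equation}\label{LZ1}
-2A^B_t=\mathsf M_t+\hat{\mathsf M}_T-\hat{\mathsf M}_{T-t}.
\end{equation}
If $B$ is constant, they are Brownian motions of variance $2|B|_N^2$, and
\begin{equation}\label{LZ2}
2\langle B,X_t-X_0\rangle_N=\mathsf M_t-\hat{\mathsf M}_T+\hat{\mathsf M}_{T-t}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{sde}, the Stratonovich integral $\int_0^t\langle B(X),\circ\,dX\rangle_N$ equals $\mathsf M_t+A^B_t$, where $\mathsf M$ is the It\^o integral of $B$ against the noise. The reversed process $X_{T-\cdot}$ has the same law as $X$, so it satisfies the same identity on $[T-t,T]$. Reversal changes the sign of the Stratonovich integral and preserves $A^B$. Add and subtract the two identities.
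\end{proof}

For $1\le n\le N$ we also define a smoothing $\phi^{(n)}$ of $\phi$: extend $\phi$ to $\mathbb Z$ by reflection about $\frac12$ and $N+\frac12$, and convolve with $n^{-2}(n-|\cdot|)_+$. This operation maps $K$ into $K$ and moves mass by at most $n-1$ sites.

\section{The microscopic invariant measure}

\begin{prop}\label{key}
There are $R_0,\gamma,C>0$, depending only on $V$, with the following property. Let $\delta\ge R_0N^{-1/2}$, and let $z\in K$ satisfy $\min z\ge2\delta\sqrt N$ and $\max|\nabla z|\le1/2$. Then every probability density $F\in H^1(K)$ with respect to $\nu$ satisfies
\begin{multline}\label{ekey}
\gamma\Big(\int F\log F\,d\nu+\log\frac1{\bP(K)}\Big)\\
\le\int\langle DF,\phi-z\rangle_N\,d\nu+2\delta\int|DF|_N\,d\nu+C\Big(\delta^{-2}+\sum_x\nabla z(x)^2\Big).
\end{multline}
\end{prop}

\begin{proof}
By approximation we may assume $F\in C^1_b(\V^c)$ and $\inf F>0$. Fix $\chi\in C^1(\R)$ with $\chi=0$ on $[0,\infty)$ and $-1\le\chi'<0$ on $(-\infty,0)$. For $n\ge1$ define a probability measure $\mu=f\,\bP$ on $\V^c$ by
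\[
f=Z_n^{-1}F\exp\Big(-n\sum_x\chi(\phi(x))\Big).
\]
Let $h_x$ be the density with respect to $\rho$ of the $\mu$-conditional law of $r_x$ given $r_1,\dots,r_{x-1}$. It satisfies the assumptions of Lemma \ref{oned}, and
\begin{equation}\label{chain}
\frac{h_x'}{h_x}=E_\mu[\partial_x\log f\,|\,r_1,\dots,r_x],\qquad\int f\log f\,d\bP=\sum_xE_\mu\log h_x.
\end{equation}

\smallskip\noindent{\it Step 1: a walk confined to a strip.}
Put $L=8A+10$, $R_0=5L$ and $R=\delta\sqrt N$. Define $s(1)=0$ and
\[
d_x=R-|s(x)|,\qquad\beta_x=-\frac{L\sgn s(x)}{d_x},\qquad s(x+1)=s(x)+\beta_x+\xi_x(r_x),
\]
where $\xi_x$ is given by Lemma \ref{oned} for $h_x$ and $\Lambda=d_x/(16L)$. Thus $s(x)$ depends only on $r_1,\dots,r_{x-1}$.

We check by induction that $d_x\ge2L$, which makes the definition legitimate. If $d_x\ge2L$, then $|\beta_x|\le1/2$ and $|\beta_x+\xi_x|\le d_x/2$. This settles the case $d_x\ge4L$. If $2L\le d_x<4L$, then $|s(x)|>L$ and $|\xi_x|\le1/4\le|\beta_x|$, so $d_{x+1}\ge d_x$.

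Let $\Psi(s)=-\log(1-s^2/R^2)$. We have $|\Psi'(s(x))|\ge1/d_x-1/R$, and $\Psi''\le8/d_x^2$ between $s(x)$ and $s(x+1)$. By Taylor's formula,
\begin{align*}
E_\mu[\Psi(s(x+1))-\Psi(s(x))\,|\,r_1,\dots,r_{x-1}]
&\le-\frac L{d_x^2}+\frac L{d_xR}+\frac{4(1+A)}{d_x^2}\\
&\le-\frac1{d_x^2}+\frac L{2R^2}.
\end{align*}
Since $\Psi\ge0=\Psi(0)$, it follows that $\sum_xE_\mu d_x^{-2}\le L\delta^{-2}/2$.

\smallskip\noindent{\it Step 2: the sign of the wall term.}
Let $\bar s=N^{-1}\sum_xs(x)$ and $v=\phi-z-(s-\bar s)\in\V$. Apply \eqref{eoned} to $h_x$ with $b=\nabla z(x)+\beta_x$, integrate, and sum over $x$. By \eqref{chain} and Step 1,
\[
\gamma\int f\log f\,d\bP\le E_\mu\langle D\log f,v\rangle_N+C\Big(\delta^{-2}+\sum_x\nabla z(x)^2\Big).
\]
Since $|s-\bar s|\le2R\le z$, we have $v(x)\le0$ whenever $\phi(x)<0$. Therefore
\begin{align*}
\langle D\log f,v\rangle_N&=\langle D\log F,v\rangle_N-n\sum_x\chi'(\phi(x))v(x)\\
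&\le\langle D\log F,\phi-z\rangle_N+2\delta\,|D\log F|_N.
\end{align*}
As $n\to\infty$, $f$ converges boundedly to $F1_K/\bP(K)$, and \eqref{ekey} follows.
\end{proof}

Take $z\equiv c\sqrt N$ and $\delta=c/2$, which is allowed for $N\ge N_0:=(2R_0/c)^2$. With $F=1$ we obtain
\begin{equation}\label{dom}
\nu\le C\,\bP.
\end{equation}

\begin{proof}[Proof of Theorem \ref{heat}]
Make the same choice of $z$ and $\delta$, and take $F=G^2$ with $G\ge0$ smooth and $\int G^2d\nu=1$. Since $|\phi-z|_N\le c$, we get for every $\epsilon>0$
\[
\int G^2\log G\,d\nu\le C\sqrt{\cE(G)}+C\le\epsilon\,\cE(G)+\beta(\epsilon),\qquad\beta(\epsilon):=C(1+1/\epsilon).
\]
This extends to $G\in H^1(K)$. By the Davies--Simon theorem \cite[Lemma 2.2.6 and Theorem 2.2.7]{Da}, such a family of inequalities implies
\[
\log\|P_t\|_{L^2\to L^\infty}\le\int_2^\infty\frac{2\beta(\epsilon(p))}{p^2}\,dp\qquad\text{whenever}\qquad t=\int_2^\infty\frac{\epsilon(p)}p\,dp,
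\]
for a positive continuous function $\epsilon(p)$. The choice $\epsilon(p)=t/\sqrt{2p}$ gives the bound $C(1+1/t)$. By symmetry, $\|P_t\|_{L^1\to L^\infty}\le\|P_{t/2}\|^2_{L^2\to L^\infty}$. So $P_tF\le e^{C(1+1/t)}\int F\,d\nu$ almost everywhere, for $F\ge0$. If $F$ is continuous then so is $P_tF$, and the bound holds at every point of $K$.
\end{proof}

\section{The initial layer}

Theorem \ref{heat} degenerates as $t\to0$. We now show that the interface moves little before the bound becomes useful.

\begin{prop}\label{layer}
For all $\phi_0\in K$ and $N^{-1}\le t\le1$,
\[
\E\sup_{s\le t}|X_s-\phi_0|_N\le Ct^{1/10}.
\]
\end{prop}

\begin{proof}
Let $a=t^{1/5}$, $n=\lceil aN\rceil$ and $z=(1-a)\phi_0^{(n)}+ac\sqrt N$. Then
\[
\min z\ge ac\sqrt N,\qquad|z-\phi_0|_N^2\le Ca,\qquad\max|\nabla z|\le2ca^{-2}N^{-1/2}\le\tfrac12
\]
for large $N$. Put $y(s)=\frac12\E|X_s-z|_N^2$. In It\^o's formula for $y$, the reflection term is non-positive. The remaining drift is $\sum_x[1-(r_x-\nabla z(x))V'(r_x)]\le CN$. Hence $y(s)\le Ca$ for $s\le N^{-4/3}$.

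For $s>0$ let $f_s$ be the density of $X_s$ with respect to $\nu$, and set $I(s)=\int|Df_s|_N^2/f_s\,d\nu$. By Theorem \ref{heat}, $f_s$ is bounded, and $f_s=P_{s/2}f_{s/2}$ lies in the domain of the generator. Entropy dissipation gives, for $s\le1$,
\[
\int_s^{2s}I\le\int f_s\log f_s\,d\nu\le C/s,\qquad\text{hence}\qquad\int_s^{2s}\sqrt I\le C.
\]
For $N^{-4/3}\le s\le t$ we may apply Proposition \ref{key} with $\delta=cs^{1/3}/2$. The left side of \eqref{ekey} is non-negative, so
\[
y'(s)=-\int\langle Df_s,\phi-z\rangle_N\,d\nu\le cs^{1/3}\sqrt{I(s)}+C(s^{-2/3}+a^{-4}).
\]
Integrating over dyadic intervals, we get $y(s)\le C(a+t^{1/3}+ta^{-4})\le Ca$. Thus $\E|X_s-\phi_0|_N^2\le Ca$ for all $s\le t$ and all starting points.

Let $\varsigma$ be the first time at which $|X_s-\phi_0|_N\ge2b$. By the strong Markov property,
\[
\bbP(\varsigma\le t)\le\bbP(|X_t-\phi_0|_N\ge b)+\bbP(\varsigma\le t,\ |X_t-X_\varsigma|_N\ge b)\le Ca/b^2.
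\]
Integration in $b$ bounds the expected supremum by $C\sqrt a$.
\end{proof}

\section{The rescaled equation}

Call a quantity \emph{negligible} if it is at most $C\exp(-N^{\kappa'})$, for some $\kappa'>0$ depending only on $V$. An event is negligible if its probability is. If $\|Y\|_{L^p}\le Cp^C$ for all $p\ge21$, with an exponent depending only on $V$, then $\{|Y|>N^a\}$ is negligible for each fixed $a>0$. By \eqref{growth}, $\|r\|_{L^p(\rho)}\le Cp^{1/\alpha}$. We also use Burkholder's inequality in the form
\begin{equation}\label{burk}
\Big\|\sum_ia_iZ_i\Big\|_{L^p}\le Cp\Big(\sum_ia_i^2\Big)^{1/2}\|Z_1\|_{L^p},\qquad p\ge2,
\end{equation}
for centered i.i.d.\ variables $Z_i$.

\subsection{Equilibrium estimates}
For a time interval $J$, let $\Theta_J$ be the least constant such that, for $s,t\in J$ and $\theta,\theta'\in[0,1]$,
\[
|\Phi^N_t(\theta)-\Phi^N_s(\theta')|\le\Theta_J\big(|t-s|^{1/16}+|\theta-\theta'|^{1/4}+N^{-1/4}\big).
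\]

\begin{lemma}\label{holder}
If $X_0$ has law $\nu$, then $\|\Theta_{[0,T]}\|_{L^p}\le Cp\,\|r\|_{L^p(\rho)}$ for $p\ge21$.
\end{lemma}

\begin{proof}
Write $C_p=Cp\,\|r\|_{L^p(\rho)}$. By \eqref{dom} and \eqref{burk},
\[
\|\Phi^N_t(\theta_x)-\Phi^N_t(\theta_y)\|_{L^p}\le C_p|\theta_x-\theta_y|^{1/2}.
\]
For $0<|t-s|\le1$ let $n=\lceil N|t-s|^{1/4}\rceil$. The last bound gives
\[
N^{-1/2}\|X_t(x)-X_t^{(n)}(x)\|_{L^p}\le C_p\sqrt{(n-1)/N}\le C_p|t-s|^{1/8}.
\]
The linear functional $\phi\mapsto N^{-1/2}\phi^{(n)}(x)$ has a gradient of norm at most $C(N/n)^{3/2}$. By \eqref{LZ2}, its increment between times $s$ and $t$ has $L^p$ norm at most $C\sqrt p\,(N/n)^{3/2}|t-s|^{1/2}\le C_p|t-s|^{1/8}$.

Hence the linear interpolation of $\Phi^N$ in space is $\frac12$-H\"older in $L^p$ for the metric $|t-s|^{1/4}+|\theta-\theta'|$, which has dimension $5$. Kolmogorov's chaining bounds the $L^p$ norm of its $\frac14$-H\"older constant by $C_p\sum_j2^{j(5/p-1/4)}$. This series is bounded uniformly in $p\ge21$.
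\end{proof}

The next lemma is a Boltzmann--Gibbs principle. Let $e_k^N(x)=e_k(\theta_x)$ and
\[
G_k(\phi):=N^{1/2}\sum_x\nabla e^N_k(x)\big(V'(r_x)-r_x/q\big).
\]

\begin{lemma}\label{BG}
Let $X_0$ have law $\nu$. Outside a negligible event,
\[
\Big|\int_0^tG_k(X_s)\,ds\Big|\le CkN^{-1/4}(1+m_t)\qquad\text{for all }t\le T,\ 1\le k<N.
\]
\end{lemma}

\begin{proof}
By a union bound it suffices to treat one $k$, with uniform constants. The Stein kernel of $\rho$ is
\[
\tau(r):=e^{V(r)}\int_r^\infty se^{-V(s)}ds=-e^{V(r)}\int_{-\infty}^rse^{-V(s)}ds.
\]
It satisfies $\tau'-V'\tau=-r$ and $\int\tau\,d\rho=q$. Since $rV'\ge3$ for $|r|\ge r_0$, we have $0\le\tau\le C(1+r^2)$, and hence $|r\tau'|\le C(1+r^2)\omega$. Define
\begin{gather*}
Y_x=\frac1k\sum_{y<x}\nabla e_k^N(y)\Big(\frac{\tau(r_y)}q-1\Big),\qquad B(x)=k\sqrt N\Big(Y_x-\frac1N\sum_yY_y\Big),\\
F=\sum_x\big(|Y_x|-N^{-1/3}\big)_+^2.
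\end{gather*}
Then
\begin{equation}\label{Bsize}
\dv B=G_k,\qquad|B|_N\le N^{-1/2}\max|B|\le2k\big(N^{-1/3}+\sqrt F\big).
\end{equation}

As $|\nabla e_k^N|\le Ck/N$, \eqref{burk} gives $\|Y_x\|_{L^p(\bP)}\le Cp^CN^{-1/2}$. So $\int F\,d\bP$ is negligible. The same is true of $\int|r_y\partial_yF|\,d\bP$. Indeed, let $Y^y_x$ be $Y_x$ with the $y$-th term omitted. Then $|r_y\partial_yF|$ is at most
\[
C|r_y\tau'(r_y)|\sum_x\Big[\big(|Y^y_x|-\tfrac12N^{-1/3}\big)_++\big(CN^{-1}(1+r_y^2)-\tfrac12N^{-1/3}\big)_+\Big].
\]
The first term in the bracket is independent of $r_y$ and has negligible mean. The second vanishes unless $|r_y|\ge N^{1/3}/C$, so its contribution is negligible by \eqref{growth} and \eqref{tail}.

Now take expectations in \eqref{LZ1} for the field $F(\phi)(c\sqrt N-\phi)$. This gives
\[
c\,\E\int_0^TF(X_s)\,dm_s=T\int\Big(\sum_yr_y\partial_yF-F\sum_y(r_yV'(r_y)-1)\Big)d\nu.
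\]
Since $rV'\ge-C$, the right side is negligible by \eqref{dom}. By Markov's inequality, outside a negligible event
\[
\int_0^TF(X_s)\,(ds+dm_s)\le N^{-1}.
\]

Finally apply Lemma \ref{LZ} to $B$. On the event just described, the brackets are at most $Ck^2N^{-2/3}$. By the exponential martingale inequality, $\sup_{t\le T}|A_t^B|\le kN^{-1/4}$ outside a further negligible event. By \eqref{Bsize} and $\sqrt F\le N^{-1/3}+N^{1/3}F$, the reflection part of $A^B_t$ is at most $CkN^{-1/3}(1+m_t)$ in absolute value.
\end{proof}

\subsection{Arbitrary initial data}
Put $W_k(t)=-\sqrt2\int_0^t\int_0^1e_k'\,dW$. Given $t_0>0$, define continuous processes $R_k$ on $[t_0,T]$ by
\begin{multline}\label{approx}
\langle\Phi_t^N-\Phi^N_{t_0},e_k\rangle=-\frac{\lambda_k^2}q\int_{t_0}^t\langle\Phi^N_s,e_k\rangle\,ds+\lambda_k\int_{(t_0,t]\times[0,1]}e_k\,d\eta^N\\
+W_k(t)-W_k(t_0)+R_k(t).
\end{multline}
We use the Fej\'er means
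\[
\Sigma_M\psi=\langle\psi,1\rangle+\sum_{1\le k<M}(1-k/M)\langle\psi,e_k\rangle e_k.
\]
The operator $\Sigma_M$ convolves the even $2$-periodic extension of $\psi$ with the Fej\'er kernel. Hence
\begin{equation}\label{fejer}
\|\Sigma_M\Phi^N_t-\Phi^N_t\|_\infty\le C\,\Theta_J\,M^{-1/4},\qquad t\in J,\ M\le N.
\end{equation}
From now on $\sigma:=10^{-4}$.

\begin{prop}\label{good}
There is $\kappa_1=\kappa_1(V)\in(0,1)$ such that the following holds, uniformly in $\phi_0\in K$ and $t_0\in[N^{-\kappa_1},T]$. Outside a negligible event,
\begin{gather*}
\Theta_{[t_0,T]}\le N^\sigma,\qquad m:=m_T-m_{t_0}\le CN^{32\sigma},\\
\sup_{[t_0,T]}|R_k|\le Ck^5N^{32\sigma-1/4}\qquad(1\le k<N).
\end{gather*}
\end{prop}

\begin{proof}
By Theorem \ref{heat} and the Markov property, the law of the evolution after time $t_0$ is at most $\exp(CN^{\kappa_1})$ times the stationary law. If $\kappa_1$ is small, the exceptional events given by Lemmas \ref{holder} and \ref{BG} therefore remain negligible on $[t_0,T]$. This proves the first bound.

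We have $\nabla^*\nabla e_k^N=N^{-2}\lambda_k^Ne_k^N$ with $\lambda_k^N=4N^2\sin^2(\pi k/2N)$. By \eqref{sde}, the process $\hat\Phi_k=N^{-3/2}e^N_k\cdot X$ satisfies
\[
d\hat\Phi_k=-\frac{(\lambda^N_k)^2}q\hat\Phi_k\,dt-\lambda_k^NG_k(X)\,dt+\lambda_k^N\int_0^1e_k(\theta)\,\eta^N(dt,d\theta)+dW^N_k.
\]
Here $W_k^N$ is defined as $W_k$, with $e_k'$ replaced by its mean on each $[\theta_x,\theta_{x+1}]$ and by $0$ outside $[\theta_1,\theta_N]$. This replacement changes $e_k'$ by at most $Ck^2/N$. So, outside a negligible event, $|W_k^N-W_k|\le k^2N^{-1/2}$ and $|W_k|\le kN^\sigma$ on $[0,T]$, for all $k<N$. Moreover $|\lambda^N_k-\lambda_k|\le Ck^3/N$. Since $\Phi^N_t\in\cM_c$, we also have $|\hat\Phi_k|\le C$ and $|\hat\Phi_k-\langle\Phi^N,e_k\rangle|\le Ck/N$. With Lemma \ref{BG}, we conclude that
\begin{equation}\label{Rk}
\sup|R_k|\le Ck^5N^{-1/4}(1+m).
\end{equation}

It remains to bound $m$. We adapt the usual interior point argument for the Skorohod problem, see \cite{Tan}. Divide $[t_0,T]$ into $n$ equal intervals $J_i$ with left endpoints $s_i$, and suppose that
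\begin{equation}\label{cond}
\|\Sigma_M\Phi^N_{s_i}-\Phi^N_t\|_\infty\le c/2\qquad\text{for all }i\text{ and }t\in J_i.
\end{equation}
Then $c-\Sigma_M\Phi^N_{s_i}\ge c/2$ holds $\eta^N$-almost everywhere on $J_i\times[0,1]$. This function is a combination of $e_1,\dots,e_{M-1}$ with coefficients bounded by $\sqrt2c$. Expressing $\int_{J_i\times[0,1]}e_k\,d\eta^N$ through \eqref{approx}, we obtain
\begin{equation}\label{mass}
m\le Cn\sum_{1\le k<M}\big(k^2+k^{-2}\sup|W_k|+k^{-2}\sup|R_k|\big).
\end{equation}
By \eqref{fejer}, condition \eqref{cond} holds for large $N$ with $M=\lceil N^{5\sigma}\rceil$ and $n=\lceil N^{17\sigma}\rceil$. Then \eqref{Rk} and \eqref{mass} give
\[
m\le CN^{32\sigma}+CN^{37\sigma-1/4}(1+m).
\]
As $m$ is finite, the bound on $m$ follows. Inserting it in \eqref{Rk} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{The limit equation}\label{slimit}
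Following \cite[Definition 1.1]{DZ}, a solution of \eqref{spde} is an adapted pair $(u,\eta)$ such that almost surely:
\begin{enumerate}
\item $u\in C([0,\infty);\cM_c)$ starts at $u_0$, and has a density which is continuous on $(0,\infty)\times[0,1]$;
\item $\eta$ is a locally finite positive measure on $(0,\infty)\times[0,1]$, and $\int u\,d\eta=0$;
\item for all $k\ge1$ and $0<t_0<t$, the pair $(u,\eta)$ satisfies \eqref{approx} with $R_k=0$.
\end{enumerate}
Existence and uniqueness for continuous $u_0$ are proved in \cite{DZ}. The proof of uniqueness applies to all $u_0\in\cM_c$, and we recall it because we shall perturb it.

Let $(u,\eta)$ and $(u',\eta')$ satisfy (1)--(3) for the same $u_0$ and the same path of $W$. The functions $v_k=\langle u-u',e_k\rangle$ are continuous and locally of bounded variation on $(0,\infty)$. Put
\begin{equation}\label{Q}
Q=\sum_{1\le k<M}(1-k/M)\,\lambda_k^{-1}v_k^2.
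\end{equation}
By the chain rule,
\[
Q(t)-Q(t_0)\le2\int_{(t_0,t]\times[0,1]}\Sigma_M(u-u')\,d(\eta-\eta').
\]
As $M\to\infty$ the right side tends to $2\int(u-u')\,d(\eta-\eta')\le0$. Letting $t_0\to0$ gives $u=u'$. By (3), $\eta-\eta'$ then has the form $\zeta(dt)\,d\theta$. Integrating $u$ against it over any time interval gives $c\zeta=0$, so $\eta=\eta'$.

\subsection{Comparison of two scales}

\begin{prop}\label{two}
There is $\kappa=\kappa(V)\in(0,\frac12)$ such that, for all initial data of area $c$,
\[
\E\sup_{t\le T}\|\Phi^N_t-\Phi^{2N}_t\|_H\le\|\Phi_0^N-\Phi_0^{2N}\|_H+CN^{-\kappa}.
\]
\end{prop}

\begin{proof}
Let $t_0=N^{-\kappa_1}$ and $M=\lceil N^{1/40}\rceil$. We work on the event where the bounds of Proposition \ref{good} hold for both systems. Put $\psi=\Phi^N-\Phi^{2N}$, and let $\bar R_k$ be the difference of the two remainders in \eqref{approx}. Then
\[
\varrho:=\max_{k<M}\sup|\bar R_k|\le CM^5N^{32\sigma-1/4}.
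\]
The noise cancels in $v_k:=\langle\psi,e_k\rangle-\bar R_k$, which is therefore continuous and of bounded variation. Define $Q$ by \eqref{Q}. Then
\begin{align*}
\tfrac12\,dQ={}&-\frac1q\sum_{k<M}(1-k/M)\lambda_kv_k\langle\psi,e_k\rangle\,dt\\
&+\int_0^1\Big(\Sigma_M\psi-\sum_{k<M}(1-k/M)\bar R_ke_k\Big)(\eta^N-\eta^{2N})(dt,d\theta).
\end{align*}
Since $|\langle\psi,e_k\rangle|\le C$, the first term is at most $CM^3\varrho\,dt$. By the contact conditions, the measure $\psi\,(\eta^N-\eta^{2N})$ is non-positive. Using \eqref{fejer}, we get for $t\in[t_0,T]$
\[
Q(t)-Q(t_0)\le CM^3\varrho+C\big(N^\sigma M^{-1/4}+M\varrho\big)N^{32\sigma}\le CN^{-1/400}.
\]
The bound on $\langle\psi,e_k\rangle$ also gives $|Q-\|\psi\|_H^2|\le C(\varrho+M^{-1}\log M)$. Hence
\[
\sup_{[t_0,T]}\|\psi_t\|_H\le\|\psi_{t_0}\|_H+CN^{-1/800}.
\]
On the exceptional event we use $\|\psi\|_H\le c$, and on $[0,t_0]$ we use Proposition \ref{layer}. The result follows with $\kappa=\min\{1/800,\kappa_1/10\}$.
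\end{proof}

\subsection{End of the proof}
Fix $u_0$, a large $N$ and $\phi_0\in K$. For $j\ge1$, start the system of size $N_j=2^jN$ from the cell averages of $u_0$. These satisfy $\|\Phi_0^{N_j}-u_0\|_H\le cN_j^{-1/2}$. Summing Proposition \ref{two} over $j$, we see that $\Phi^{N_j}$ converges almost surely in $C([0,T];\cM_c)$, for every $T$. The limit $u$ is adapted, starts at $u_0$, and satisfies \eqref{rate1}.

By Theorem \ref{heat} and Lemma \ref{holder}, $\E\,\Theta_{[\varepsilon,T]}\le C_\varepsilon$ for all these systems. By Fatou's lemma and the Arzel\`a--Ascoli theorem, $u$ has a H\"older continuous density on $[\varepsilon,T]\times[0,1]$, with the same exponents and with a constant $\Theta^u$ of mean at most $C_\varepsilon$. For $M\le N$ and $t\in[\varepsilon,T]$, \eqref{fejer} and the Cauchy--Schwarz inequality give
\[
\|\Phi^N_t-u_t\|_\infty\le C(\Theta_{[\varepsilon,T]}+\Theta^u)M^{-1/4}+CM^{3/2}\|\Phi^N_t-u_t\|_H.
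\]
Taking $M=\lceil(\|\Phi^N_0-u_0\|_H+N^{-\kappa})^{-4/7}\rceil$ proves \eqref{rate2}. The same bound applies to each $\Phi^{N_j}$.

Now consider any sequence of systems, with sizes tending to infinity, which converges to $u$ in probability, locally uniformly on $(0,\infty)\times[0,1]$. Every subsequence has a further subsequence along which the convergence is almost sure. By the Borel--Cantelli lemma, the bounds of Proposition \ref{good} hold eventually on each interval $[t_0,T]$ with positive rational endpoints. In particular $\sup|R_k|\to0$ for each $k$.

Since $u$ is continuous, \eqref{cond} holds eventually with random $M$ and $n$ that do not depend on the size of the system. By \eqref{mass}, the reflection measures are then locally bounded along the subsequence. Let $\eta$ be a vague limit point. Uniform convergence gives $\int u\,d\eta=0$. Passing to the limit in \eqref{approx} gives property (3) at times not charged by $\eta$, and then at all times by right continuity.

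By the uniqueness in Section \ref{slimit}, there is only one limit point. So the reflection measures converge almost surely along the subsequence, $\eta$ is adapted, and $(u,\eta)$ solves \eqref{spde}.

Applied to $(\Phi^{N_j})$, this argument shows that $u$ is the unique solution starting at $u_0$. In particular $u$ does not depend on $N$ or $\phi_0$. Applied to any sequence with $\Phi^N_0\to u_0$, it gives $\eta^N\to\eta$ in probability. Finally, \eqref{rate1} and \eqref{rate2} extend to bounded $N$ by increasing the constants. \qed

\section{Proof of Theorem \ref{neg}}

We show that a macroscopic jump can survive for a positive time. Choose $R=R_j\to\infty$ such that the oscillation of $V$ on $[R,2R]$ stays bounded, and even integers $N=N_j$ with $R/\sqrt N\to c/2$. Let
\[
\bP'=\bP(\,\cdot\,|\,R\le r_{N/2}\le2R),\qquad K'=K\cap\{R\le r_{N/2}\le2R\},\qquad\nu'=\bP(\,\cdot\,|K').
\]
Under $\bP'$, the variable $r_{N/2}/R$ has a density bounded below on $[1,2]$. If all partial sums of the other increments are bounded in absolute value by $c\sqrt N/8$, then $\min\phi\ge\frac34c\sqrt N-R\ge0$ for large $j$. By Donsker's theorem this event has probability bounded below. Hence, for some $p_0>0$,
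\[
\nu'\le C\,\bP',\qquad\nu'\big(\tfrac43R\le r_{N/2}\le\tfrac53R\big)\ge2p_0.
\]

Let $X'$ be the stationary diffusion with the same drift and noise as $X$, normally reflected in $K'$. Its invariant law is $\nu'$, and it satisfies \eqref{LZ2}. The proof of Lemma \ref{holder} with $p=21$ applies to each half of $\Gamma_N$, if the smoothing is defined by reflection at the ends of that half. So there is $C_*$ such that, with probability at least $p_0$, both of the following hold:
\begin{itemize}
\item the increment $r_{N/2}$ starts in $[\frac43R,\frac53R]$;
\item the constants $\Theta_{[0,1]}$ of the two halves are at most $C_*$.
\end{itemize}
Fix $t\in(0,1]$ with $2C_*t^{1/16}<c/8$. On this event, for large $j$, $r_{N/2}$ stays in $(R,2R)$ up to time $t$. Thus $X'$ coincides on $[0,t]$ with the process $X$ started at the same point. Consequently there is a deterministic $\phi_0\in K'$ from which, with probability at least $p_0$, the process $X$ satisfies these H\"older bounds on $[0,t]$ and keeps $r_{N/2}$ in $[R,2R]$.

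Let $\mathcal C\subset\cM_c$ be the compact set of densities which are $\frac14$-H\"older with constant $C_*$ on $[0,\frac12)$ and on $[\frac12,1]$, and whose jump at $\frac12$ lies in $[c/2,c]$. By the Arzel\`a--Ascoli theorem, along a subsequence $\Phi_0^N$ converges uniformly to some $u_0\in\mathcal C$. For the same reason, every limit law of $\Phi^N_t$ along this subsequence gives mass at least $p_0$ to $\mathcal C$.

The solution $u$ of \eqref{spde} exists by Theorem \ref{main}, applied to the Gaussian potential of variance $q$. Since $u_t$ is continuous, $\bbP(u_t\in\mathcal C)=0$. Using the cell averages of $u_0$ as initial data for the remaining values of $N$ completes the proof. \qed

\end{document}
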